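\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\re}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}_0}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ct}{c_{\mathrm{tot}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\title{When is a 3D sound-soft scatterer of arbitrary shape\\ small for all times?}
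\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kachanovska and Savchuk have shown that a small, smooth, star-shaped sound-soft obstacle in 3D can be replaced by a point scatterer with an error that does not grow in time. We prove that no assumption on the shape is needed. For every compact obstacle, the largest $L^2(\R^3)$-norm that the scattered field can reach, over all times and all data of unit energy, is comparable to the capacity of the obstacle, with absolute constants. We improve their long-time estimate by two powers of the size of the obstacle, which is optimal, and we obtain the error estimate under the minimal regularity of the data. Finally, we prove time-uniform error bounds for Foldy--Lax models with any number of particles, up to the threshold beyond which the classical model is generically unstable.
\end{abstract}

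\section{Introduction and problem setting}

\subsection{Introduction}
Point-scatterer models replace a sound-soft particle of radius $\re$ by a monopole whose strength is proportional to its capacity. In the time domain, Sini, Wang and Yao \cite{SWY} justified such a model for clusters of particles, on bounded time intervals. A Galerkin variant, introduced in 2D in \cite{K}, was shown in \cite{KS2} to have an error $O(\re^3)$ in 3D, with a constant that may grow polynomially in time.

Following a question of P.~Martin, Kachanovska and Savchuk \cite{KS} examined whether the final time must really enter such estimates. They consider one smooth star-shaped obstacle of size $\re$ and compactly supported data in $H^{k+1}\times H^k$, and they measure the fields in $L^2$ of a fixed spherical shell. For $k\geq 6$, the scattered field is $O(\re)$ at all times, and it is $O(\re^{k-1}\e^{-\kappa\tau/\re})$ at a time $\tau$ after the main pulse has passed \cite[Theorem 1]{KS}. For $k\geq7$, the error of the monopole approximation is $O(\re^2)$ at all times \cite[Theorem 2]{KS}. To our knowledge, these are the only time-uniform results for this problem. Trapping obstacles and several particles are left open in \cite{KS}.

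The proof in \cite{KS} moves the Laplace contour inside a resonance-free half-plane. For a general compact obstacle such a half-plane need not exist, and the inverse of the single-layer operator can grow arbitrarily fast along real frequencies \cite{CS}. We show that time-uniform estimates need no high-frequency information beyond self-adjointness. This allows us to treat all compact obstacles, to measure the fields in the whole space, and to replace the size of the obstacle by its capacity, which can be much smaller. The conditions $k\geq 6$ and $k\geq 7$ become $k\geq0$ and $k\geq1$, and the factor $\re^{k-1}$ becomes $\re^{k+1}$. The same method gives time-uniform error bounds for the many-particle model of \cite{SWY} and the Galerkin model of \cite{KS2}, and the number of particles may be of order $\re^{-1}$.

Several ingredients come from earlier work. The qualitative principle that obstacles of vanishing capacity disappear in the limit goes back at least to Rauch and Taylor \cite{RT}. The integral equation on an arbitrary compact set is that of Caetano et al.\ \cite{Caetano}. Lemma \ref{lem:morawetz} is a classical estimate, cf.\ Morawetz \cite{M68}, and the splitting in Section \ref{sec:exp} follows her argument in \cite{M66}. A low-frequency comparison with the static single-layer operator also appears in \cite[Appendix A]{KS}. Here we make this comparison with constants that depend on the capacity alone (Propositions \ref{prop:S} and \ref{prop:trace}), and we combine it with a spectral truncation (Proposition \ref{prop:rep}).

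\subsection{Problem setting}
Let $\Omega\subset\R^3$ be compact and $\Omega^c:=\R^3\setminus\Omega$. No regularity or connectedness is assumed. Functions on $\Omega^c$ are extended by zero. For functions on $\R^3$, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the scalar product of $L^2(\R^3)$. We write $B(\bz,R)$ for an open ball, and $B_R:=B(\boldsymbol 0,R)$. The capacity of $\Omega$ is
\begin{equation}\label{eq:cap}
c=\capa\Omega:=\inf\{\|\nabla w\|^2:\ w\in C_c^\infty(\R^3;\R),\ w=1\text{ near }\Omega\}.
\end{equation}
It is monotone and subadditive, and $\capa\overline{B_\re}=4\pi\re$. For smooth obstacles it is the capacitance used in \cite{KS}. Sets of zero capacity do not scatter, and we assume $c>0$.

Let $H^m_0(\Omega^c)$ be the closure of $C_c^\infty(\Omega^c)$ in $H^m(\R^3)$. Let $H$ be the Dirichlet realization of $-\Delta$ in $L^2(\Omega^c)$, with form domain $H^1_0(\Omega^c)$, and let $H_0=-\Delta$ in $L^2(\R^3)$. The total field is
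\begin{equation}\label{eq:wave}
u(t)=\cos(t\sqrt H)\,u_0+\frac{\sin(t\sqrt H)}{\sqrt H}\,v_0,\qquad t\geq0 .
\end{equation}
The incident field $u^{inc}$ is given by the same formula with $H_0$, and the scattered field is $u_{sc}:=u-u^{inc}$. The data are real-valued. For $k\in\mathbb N_0$ we set
\[
\cD^k:=H_0^{k+1}(\Omega^c)\times H_0^k(\Omega^c),\qquad
E_k=E_k(u_0,v_0):=\|H_0^{(k+1)/2}u_0\|^2+\|H_0^{k/2}v_0\|^2 .
\]
Thus $E_0$ is twice the energy, $E_1\leq\sqrt{E_0E_2}$, and $E_k(v_0,\Delta u_0)=E_{k+1}(u_0,v_0)$.

Throughout, $a\lesssim b$ means $a\leq Cb$ with an \emph{absolute} constant $C$. In $a\lesssim_k b$ the constant depends on $k$ only.

\subsection{Questions studied in the paper}
\textbf{Question 1. Which property of $\Omega$ controls $u_{sc}$ for all times, and how much of $u_{sc}$ remains after the main pulse has passed?}

This is answered by Theorem \ref{th:1}.

\medskip\noindent
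\textbf{Question 2. For which collections of particles are the models of \cite{SWY,KS2} accurate uniformly in time?}

Theorems \ref{th:2} and \ref{th:3} give a sufficient condition. Proposition \ref{prop:unstable} shows that its threshold is sharp for the model of \cite{SWY}.

\medskip
Section \ref{sec:2} treats the first question and Section \ref{sec:3} the second. The error analysis is carried out in Appendix \ref{app:A}, and the lower bounds are collected in Appendix \ref{app:B}.

\section{Uniform bounds and local decay estimates}\label{sec:2}
The following assumption is needed only for the last part of the theorem.

\begin{assumption}\label{as:decay}
The set $\Omega^1\subseteq\overline{B_1}$ is compact, and there are $M,\kappa>0$ such that every solution $z$ of \eqref{eq:wave} for the obstacle $\Omega^1$, with finite-energy data supported in $\overline{B_7}$, satisfies
\[
\|z(t)\|_{H^1(B_2)}+\|\partial_tz(t)\|_{L^2(B_2)}\leq M\e^{-\kappa t}\big(\|\nabla z(0)\|+\|\partial_tz(0)\|\big),\qquad t\geq0 .
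\]
\end{assumption}

This is the exponential decay of local energy. It holds for smooth star-shaped obstacles \cite{LMP} and, more generally, for smooth non-trapping ones \cite{MRS,Melrose}, hence for the obstacles of \cite{KS}.

\begin{theorem}\label{th:1}
Let $\Omega\subset\R^3$ be any compact set, of capacity $c$.
\begin{enumerate}[label=(\roman*)]
\item For all $(u_0,v_0)\in\cD^0$,
\[
\sup_{t\geq0}\|u_{sc}(t)\|_{L^2(\R^3)}\lesssim c\,\sqrt{E_0}.
\]
Conversely, the supremum of the left-hand side over data with $E_0=1$ is at least $c/(2\sqrt2\,\pi)$.

\item Let $\Omega\subseteq\overline{B_\re}$ and $k\in\mathbb N_0$, and let $(u_0,v_0)\in\cD^k$ be supported in $B_{R_0}$. For all $R>0$, with $t=R_0+R+\tau$,
\[
\|u_{sc}(t)\|_{L^2(B_R)}\lesssim_k
\begin{cases}
c\,\re^k\sqrt{E_k},&\tau\geq0,\\[2pt]
c^{k+1}\sqrt{E_k},&\tau\geq(2k+1)\re .
\end{cases}
\]

\item If, in addition, $\Omega=\re\Omega^1$ with $\Omega^1$ as in Assumption \ref{as:decay}, then
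\[
\|u_{sc}(t)\|_{L^2(B_R)}\leq C\,\re^{k+1}\e^{-\kappa\tau/\re}\sqrt{E_k},\qquad\tau\geq0,
\]
where $C$ depends only on $k$, $M$ and $\kappa$.
\end{enumerate}
\end{theorem}

Since $c\leq4\pi\re$, parts (i) and (iii) imply \cite[Theorem 1]{KS}. They gain a factor $\re^2$ at long times, hold for all $k\geq0$, and have constants independent of $R_0$ and $R$. The exponent $k+1$ in (iii) cannot be increased, even for a ball (Appendix \ref{app:ball}).

Part (i) does not involve the diameter. It applies, for example, to a thin wire of fixed length, or to a cloud of particles of small total capacity. Part (ii) says that every obstacle, however strongly it traps waves, obeys the strong Huygens principle up to a remainder $O(c^{k+1})$.

\begin{remark}
No factor that decays in $\tau$ can be added to (ii) in this generality. If $\Omega$ is a sphere and the data are supported inside it, then $u$ is almost periodic in time. For trapping obstacles with connected exterior, see \cite{Ralston}.
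\end{remark}

\subsection{Strategy of the proof of Theorem \ref{th:1} and auxiliary notation}
We split the solution at a frequency $\Lambda$ of order $1/c$. Above $\Lambda$, the spectral theorem bounds the total and the incident fields separately. Below $\Lambda$, the single-layer operator is close to the static one, and the Plancherel theorem gives estimates independent of time.

By density, all upper bounds in this paper need only be proved for $u_0,v_0\in C_c^\infty(\Omega^c)$, which we assume from now on. The support condition in (ii) is preserved if the approximating data are multiplied by a fixed function in $C_c^\infty(B_{R_0})$. We estimate $L^2$-norms by testing against a real $g\in C_c^\infty(\R^3)$.

\subsubsection{Cutoff functions}
A \emph{cutoff} for $\Omega$ is a function $\zeta\in C_c^\infty(\R^3;[0,1])$ equal to $1$ near $\Omega$. We fix a cutoff $\chi$ for $\overline{B_1}$, supported in $B_2$.

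\begin{lemma}\label{lem:cutoff}
There is a cutoff $\zeta$ for $\Omega$ with $\|\nabla\zeta\|^2\lesssim c$ and $|\supp\zeta|\lesssim c^3$. If $\Omega\subseteq\overline{B(\bz,\re)}$, one may also require $\supp\zeta\subset B(\bz,2\re)$.
\end{lemma}

\begin{proof}
Take $w$ in \eqref{eq:cap} with $\|\nabla w\|^2\leq2c$. If $\Omega\subseteq\overline{B(\bz,\re)}$, replace $w$ by $\chi((\cdot-\bz)/\re)w$, whose gradient has norm at most $\|\nabla w\|+\|\nabla\chi\|_{L^3}\|w\|_{L^6}\lesssim\sqrt c$. Put $\zeta=F(w)$, where $F\in C^\infty(\R;[0,1])$ is fixed, vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. Then $|\nabla\zeta|\lesssim|\nabla w|$, and the Sobolev inequality gives $|\supp\zeta|\leq2^6\|w\|_{L^6}^6\lesssim c^3$.
\end{proof}

\subsubsection{The single-layer operator on a compact set}
Let $\dot H^1\subset L^6$ be the completion of $C_c^\infty(\R^3)$ for the norm $\|\nabla w\|$. Let
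\[
X=X(\Omega):=\{\varphi\in(\dot H^1)':\ \supp\varphi\subseteq\Omega\},
\]
with the dual norm. As a set, $X$ consists of the elements of $H^{-1}(\R^3)$ supported in $\Omega$. All brackets $\langle\cdot,\cdot\rangle$ are bilinear. The trace $\gamma w\in X'$ of $w\in H^1_{loc}(\R^3)$ is defined by $\langle\varphi,\gamma w\rangle:=\langle\varphi,\zeta w\rangle$. It does not depend on the cutoff $\zeta$, and
\begin{equation}\label{eq:trace}
\|\gamma w\|_{X'}\leq\|w\nabla\zeta\|+\|\zeta\nabla w\| .
\end{equation}
For $w\in\dot H^1$ we have $\langle\varphi,\gamma w\rangle=\langle\varphi,w\rangle$. Hence $\|\gamma w\|_{X'}\leq\|\nabla w\|$, and $\gamma w=0$ if $w\in H^1_0(\Omega^c)$. We define
\[
G_s(\bx):=\frac{\e^{-s|\bx|}}{4\pi|\bx|},\qquad \cR(s)\varphi:=G_s*\varphi,\qquad \bS(s):=\gamma\cR(s):X\to X'.
\]
As $G_s$ is even, $\langle\psi,\bS(s)\varphi\rangle=\langle\varphi,\bS(s)\psi\rangle$. The function $G_0*\varphi$ is the Riesz representative of $\varphi$ in $\dot H^1$. Therefore $\|\nabla G_0*\varphi\|=\|\varphi\|_X$ and $\langle\overline\varphi,\bS(0)\varphi\rangle=\|\varphi\|_X^2$, and $\bS(0)$ is an isometric isomorphism.

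We write $\hat f(s)=\int_0^\infty\e^{-st}f(t)\,dt$ for the Laplace transform, and set
\[
p^\pm(s):=\gamma\cR(s)(su_0\pm v_0),\qquad q(s):=\gamma\cR(s)g .
\]
In particular $p^+=\gamma\hat u^{inc}$. In integrals with respect to $\omega$, functions of $s$ are evaluated at $s=i\omega$.

\subsection{Behaviour of $\bS(s)$}

\begin{lemma}\label{lem:kernel}
For $j=1,2$, let $\Omega_j$ be a compact set with a cutoff $\zeta_j$, and let $\varphi_j\in X(\Omega_j)$ have unit norm. If $\cK(\bx,\by)$ is smooth near $\supp\zeta_1\times\supp\zeta_2$, then
\[
|\langle\varphi_1\otimes\varphi_2,\cK\rangle|\leq\big\|\nabla_{\bx}\nabla_{\by}\big(\zeta_1(\bx)\zeta_2(\by)\cK(\bx,\by)\big)\big\|_{L^2(\R^6)} .
\]
The same holds for $\cK=f(\bx-\by)$ with $f\in H^2_{loc}(\R^3)$, the bracket being $\langle\varphi_1,\zeta_1(f*\varphi_2)\rangle$.
\end{lemma}

\begin{proof}
Write $\varphi_j=-\Delta\Phi_j$, where $\Phi_j=G_0*\varphi_j$ and $\|\nabla\Phi_j\|=1$. Integrate by parts once in each variable and use the Cauchy--Schwarz inequality. For the second claim, approximate $f$ in $H^2_{loc}$ by smooth functions. Both sides converge, since convolution with a compactly supported element of $H^{-1}$ is continuous from $H^2_{loc}$ to $H^1_{loc}$.
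\end{proof}

\begin{proposition}\label{prop:S}
The function $s\mapsto\bS(s)\in\mathcal L(X,X')$ is entire, and
\[
\|\bS(s)-\bS(0)\|\lesssim c|s|\,(1+c|s|)^2,\qquad\Re s\geq0 .
\]
In particular, there is an absolute constant $\theta\in(0,1]$ such that
\begin{equation}\label{eq:coercive}
\Re\langle\overline\varphi,\bS(i\omega)\varphi\rangle\geq\tfrac12\|\varphi\|_X^2\qquad\text{for all }\varphi\in X,\quad|\omega|\leq\theta/c .
\end{equation}
\end{proposition}

\begin{proof}
The operator $\bS(s)-\bS(0)$ has the convolution kernel
\[
f_s(\bx):=G_s(\bx)-G_0(\bx)=-\frac{s}{4\pi}\int_0^1\e^{-sa|\bx|}\,da .
\]
Since $|\bx|\in H^2_{loc}(\R^3)$, the power series of $f_s$ in $s$ converges in $H^2_{loc}$. By Lemma \ref{lem:kernel}, $\bS$ is entire. For $\Re s\geq0$,
\begin{equation}\label{eq:fs}
|f_s|\lesssim|s|,\qquad|\nabla f_s|\lesssim|s|^2,\qquad|\nabla^2f_s|\lesssim|s|^2|\bx|^{-1}+|s|^3 .
\end{equation}
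Let $\zeta$ be as in Lemma \ref{lem:cutoff} and $Z:=\supp\zeta$. Lemma \ref{lem:kernel} gives
\[
\|\bS(s)-\bS(0)\|\lesssim|s|\,\|\nabla\zeta\|^2+|s|^2\|\nabla\zeta\|\,|Z|^{1/2}
+|s|^2\Big(\iint_{Z\times Z}\frac{d\bx\,d\by}{|\bx-\by|^2}\Big)^{1/2}+|s|^3|Z| .
\]
Comparison with a ball of the same volume shows that $\int_Z|\bx-\by|^{-2}d\by\lesssim|Z|^{1/3}\lesssim c$. The right-hand side is therefore $\lesssim c|s|+c^2|s|^2+c^3|s|^3$.
\end{proof}

\subsection{Estimates involving the free resolvent}
In this section $f_0,f_1$ are Schwartz functions, $E:=\|\nabla f_0\|^2+\|f_1\|^2$, and $w$ is the free wave with data $(f_0,f_1)$. Thus $\hat w(s)=\cR(s)(sf_0+f_1)$ for $\Re s\geq0$.

\begin{lemma}\label{lem:morawetz}
For every $\bx\in\R^3$,
\[
\int_\R|\hat w(i\omega,\bx)|^2d\omega=2\pi\int_0^\infty|w(t,\bx)|^2dt\leq E .
\]
\end{lemma}

\begin{proof}
Let $M_j(t)$ be the mean of $f_j$ over the sphere $\partial B(\bx,t)$. By Kirchhoff's formula, $w(t,\bx)=(tM_0)'+tM_1$. We have
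\[
\int_0^\infty|(tM_0)'|^2dt=\int_0^\infty t^2|M_0'|^2dt\leq\frac{\|\nabla f_0\|^2}{4\pi},\qquad
\int_0^\infty t^2|M_1|^2dt\leq\frac{\|f_1\|^2}{4\pi}.
\]
This proves the inequality. The equality is the Plancherel theorem.
\end{proof}

\begin{proposition}\label{prop:trace}
It holds that $\displaystyle\int_\R(1+c|\omega|)^{-4}\|\gamma\hat w(i\omega)\|_{X'}^2\,d\omega\lesssim cE$.
\end{proposition}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq:dyadic}
\int_{-L}^L\|\gamma\hat w\|_{X'}^2\,d\omega\lesssim c\,(cL)^2E\qquad\text{for }L\geq1/c,
\end{equation}
and to sum over $L=2^n/c$, $n\geq 0$, with the weights $2^{-4n}$. A smooth partition of unity in the spatial frequency $\bxi$ reduces \eqref{eq:dyadic} to two cases.

Suppose that the spectrum of the data lies in $\{|\bxi|\leq4L\}$. Use \eqref{eq:trace} with $\zeta$ from Lemma \ref{lem:cutoff}, and apply Lemma \ref{lem:morawetz} to $w$ and $\nabla w$ at each point. This gives
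\[
\int_\R\|\gamma\hat w\|_{X'}^2\,d\omega\lesssim\|\nabla\zeta\|^2E+\|\zeta\|^2L^2E\lesssim(c+c^3L^2)E .
\]

Suppose next that the spectrum lies in $\{|\bxi|\geq2L\}$. For $|\omega|\leq L$, the operator $\cR(i\omega)$ then acts as the Fourier multiplier $(|\bxi|^2-\omega^2)^{-1}\leq\frac43|\bxi|^{-2}$. Hence $\|\gamma\hat w\|_{X'}\leq\|\nabla\hat w\|\lesssim L^{-1}\sqrt E$, and the integral in \eqref{eq:dyadic} is $\lesssim E/L\leq cE$.
\end{proof}

We have $s^2\cR(s)u_0=u_0+\cR(s)\Delta u_0$, and $u_0$ vanishes near $\Omega$. Therefore
\begin{equation}\label{eq:derivative}
s\,\cR(s)(su_0+v_0)=\cR(s)(sv_0+\Delta u_0)\quad\text{near }\Omega .
\end{equation}
Iterating this identity, we deduce from Proposition \ref{prop:trace} that, for all $k\in\mathbb N_0$,
\begin{equation}\label{eq:pq}
\int_\R\frac{|\omega|^{2k}\|p^\pm\|_{X'}^2}{(1+c|\omega|)^4}\,d\omega\lesssim cE_k,\qquad
\int_\R\frac{\|q\|_{X'}^2}{(1+c|\omega|)^4}\,d\omega\lesssim c\|g\|^2 .
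\end{equation}

\subsection{A truncated representation formula}\label{sec:rep}
We state the formula so that it also covers Galerkin approximations. Let $V$ be either $X$ or a finite-dimensional subspace of $X$ spanned by real distributions. Put $H_X:=H$. For finite-dimensional $V$, let $H_V$ be the self-adjoint operator associated with the form $\|\nabla w\|^2$ on
\[
\{w\in H^1(\R^3):\ \langle\varphi,w\rangle=0\text{ for all }\varphi\in V\},
\]
acting in the $L^2$-closure of this space. In both cases $H_V\geq0$, and $H_V=-\Delta$ on $C_c^\infty(\Omega^c)$. We define $u_V$ by requiring that $u_V+u^{inc}$ be given by \eqref{eq:wave} with $H_V$ in place of $H$. Thus $u_X=u_{sc}$.

Let $\bS_V(s):V\to V'$ be the compression of $\bS(s)$. When it is invertible, we denote by $T_V(s)p$, for $p\in X'$, the solution $\varphi\in V$ of
\begin{equation}\label{eq:galerkin}
\langle\psi,\bS(s)\varphi\rangle=\langle\psi,p\rangle\quad\text{for all }\psi\in V .
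\end{equation}
In particular $T_X=\bS^{-1}$.

\begin{proposition}\label{prop:rep}
Let $\Lambda>0$, and assume that $\bS_V(i\omega)$ is invertible for $|\omega|\leq\Lambda$. Set
\[
I_V^\pm(t):=-\frac1{2\pi}\int_{-\Lambda}^\Lambda\e^{i\omega t}\langle T_Vp^\pm,q\rangle\,d\omega,\qquad t\in\R .
\]
Then, for all $k\in\mathbb N_0$ and $t\geq0$,
\[
\big|(u_V(t),g)-I_V^+(t)-I_V^-(-t)\big|\lesssim\Lambda^{-k-1}\sqrt{E_k}\,\|g\| .
\]
\end{proposition}

\begin{proof}
\emph{The resolvent.} Let $h\in C_c^\infty(\Omega^c)$, $\Re s>0$ and $w=(s^2+H_V)^{-1}h$. The distribution $\varphi:=h-(s^2-\Delta)w\in H^{-1}(\R^3)$ annihilates the form domain of $H_V$, so $\varphi\in V$. Moreover, $w=\cR(s)(h-\varphi)$, and $w$ is annihilated by $V$. Hence $\varphi$ solves \eqref{eq:galerkin} with $p=\gamma\cR(s)h$. If $\bS_V(s)$ is invertible, it follows that
\begin{equation}\label{eq:krein}
\big((s^2+H_V)^{-1}h-\cR(s)h,\,g\big)=-\langle T_V(s)\gamma\cR(s)h,q(s)\rangle=:d_h(s).
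\end{equation}
The function $d_h$ is holomorphic in a neighbourhood of the segment $i[-\Lambda,\Lambda]$.

\emph{Low frequencies.} Consider the finite measure $\nu_h(J):=(\mathbf 1_J(H_V)h-\mathbf 1_J(H_0)h,g)$ on $[0,\infty)$. By \eqref{eq:krein}, its Stieltjes transform $\int(\lambda-z)^{-1}d\nu_h(\lambda)$ equals $d_h(\sqrt{-z})$ for non-real $z$ near $[0,\Lambda^2]$. It is bounded there, and it has the boundary values $d_h(\mp i\omega)$ at $z=\omega^2\pm i0$, $\omega\geq0$. By Stieltjes inversion, $\nu_h$ has no atoms in $[0,\Lambda^2]$, and its density at $\lambda=\omega^2$ is $(d_h(-i\omega)-d_h(i\omega))/(2\pi i)$. Consequently,
\begin{align*}
\int_{[0,\Lambda^2]}\cos(t\sqrt\lambda)\,d\nu_{u_0}&=\frac1{2\pi}\int_{-\Lambda}^\Lambda(\e^{i\omega t}+\e^{-i\omega t})\,i\omega\,d_{u_0}(i\omega)\,d\omega,\\
\int_{[0,\Lambda^2]}\frac{\sin(t\sqrt\lambda)}{\sqrt\lambda}\,d\nu_{v_0}&=\frac1{2\pi}\int_{-\Lambda}^\Lambda(\e^{i\omega t}-\e^{-i\omega t})\,d_{v_0}(i\omega)\,d\omega .
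\end{align*}
The sum of these two expressions is $I_V^+(t)+I_V^-(-t)$.

\emph{High frequencies.} Let $\widetilde H$ be $H_V$ or $H_0$. The part of the corresponding solution with spectrum in $(\Lambda^2,\infty)$ has norm at most
\[
\Lambda^{-k-1}\big(\|\widetilde H^{(k+1)/2}u_0\|+\|\widetilde H^{k/2}v_0\|\big).
\]
For $h\in C_c^\infty(\Omega^c)$ and $n\in\mathbb N_0$, both operators satisfy $\|\widetilde H^{n/2}h\|^2=((-\Delta)^nh,h)$. The above quantity is therefore at most $\Lambda^{-k-1}\sqrt{2E_k}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}}

\subsubsection{Part (i)}
Take $\Lambda=\theta/c$. By \eqref{eq:coercive} and the Lax--Milgram lemma, $T_V(i\omega)$ exists and has norm at most $2$ for $|\omega|\leq\Lambda$. The Cauchy--Schwarz inequality and \eqref{eq:pq} give $|I_V^\pm(t)|\lesssim c\sqrt{E_0}\|g\|$ for all $t\in\R$. Proposition \ref{prop:rep} with $k=0$ then yields
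\begin{equation}\label{eq:uV}
\sup_{t\geq0}\|u_V(t)\|\lesssim c\sqrt{E_0}
\end{equation}
for every $V$ as in Section \ref{sec:rep}. The choice $V=X$ gives the upper bound. The lower bound, which is not used elsewhere, is proved in Appendix \ref{app:lower}.

\subsubsection{Part (ii)}
By (i) we may assume $k\geq1$. Let $\supp g\subset B_R$, and keep $\Lambda=\theta/c$.

\emph{The case $\tau\geq(2k+1)\re$.} With $Q(s):=-\bS(0)^{-1}(\bS(s)-\bS(0))$, we have
\begin{equation}\label{eq:neumann}
\bS^{-1}=\sum_{n=0}^{k-1}Q^n\,\bS(0)^{-1}+Q^k\,\bS^{-1}\qquad\text{on }i[-\Lambda,\Lambda].
\end{equation}
We show that the finite sum produces a signal of finite duration. The functions
\[
a^\pm(s):=-\sum_{n=0}^{k-1}\langle Q(s)^n\,\bS(0)^{-1}p^\pm(s),q(s)\rangle
\]
are entire. Let $\re'>\re$ and $s_-:=\max(0,-\Re s)$. For $s\in\C$, the bounds \eqref{eq:fs} hold with the extra factor $\e^{s_-|\bx|}$. Use \eqref{eq:trace} and Lemma \ref{lem:kernel} with a cutoff supported in $B_{\re'}$. Up to polynomial factors in $|s|$, the norms of $p^\pm(s)$, $q(s)$ and $Q(s)$ are then bounded by
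\[
\e^{(R_0+\re')s_-},\qquad\e^{(R+\re')s_-},\qquad\e^{2\re's_-},
\]
respectively. By the Paley--Wiener--Schwartz theorem, and since $\re'>\re$ is arbitrary, $a^\pm$ is the Laplace transform of a distribution supported in $[0,R_0+R+2k\re]$.

Fix $m\in C_c^\infty(0,1)$, depending only on $k$, with $\int m\,dt=1$ and $\int t^nm\,dt=0$ for $1\leq n<k$. Since $c/(4\pi)\leq\re$, the smooth functions
\[
J^\pm(t):=\frac1{2\pi}\int_\R\e^{i\omega t}\,\hat m\Big(\frac{ic\omega}{4\pi}\Big)a^\pm(i\omega)\,d\omega
\]
are supported in $[0,R_0+R+(2k+1)\re]$. The moment conditions and the rapid decay of $\hat m$ on $i\R$ give
\[
\Big|\hat m\Big(\frac{ic\omega}{4\pi}\Big)-\mathbf 1_{|\omega|\leq\Lambda}\Big|\lesssim_k\frac{(c|\omega|)^k}{(1+c|\omega|)^{3k+4}} .
\]
By Proposition \ref{prop:S}, $\sum_{n<k}\|Q(i\omega)\|^n\lesssim_k(1+c|\omega|)^{3k}$ for all real $\omega$, and $\|Q^k\bS^{-1}\|\lesssim_k(c|\omega|)^k$ for $|\omega|\leq\Lambda$. Hence \eqref{eq:neumann} and \eqref{eq:pq} imply
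\[
\sup_{t\in\R}|I_X^\pm(t)-J^\pm(t)|\lesssim_k c^k\int_\R\frac{|\omega|^k\|p^\pm\|_{X'}\|q\|_{X'}}{(1+c|\omega|)^4}\,d\omega\lesssim c^{k+1}\sqrt{E_k}\,\|g\| .
\]
For $\tau\geq(2k+1)\re$ we have $J^+(t)=J^-(-t)=0$, and Proposition \ref{prop:rep} gives the second bound in (ii).

\emph{The case $\tau\geq0$.} We split off the outermost layer of the data. Let $\Sigma:=\{\bx:\ |\bx|\geq R_0-(2k+3)\re\}$. For $f\in C_c^\infty(B_{R_0})$ and $\boldsymbol n$ a unit vector,
\[
r^2|f(r\boldsymbol n)|^2\leq(R_0-r)\int_r^{R_0}r_1^2\,|\nabla f(r_1\boldsymbol n)|^2\,dr_1,\qquad0<r<R_0 .
\]
Thus $\|f\|_{L^2(\Sigma)}\leq(2k+3)\re\|\nabla f\|_{L^2(\Sigma)}$, and by iteration
\begin{equation}\label{eq:poincare}
\|\nabla^jf\|_{L^2(\Sigma)}\lesssim_k\re^{n-j}\|\nabla^nf\|,\qquad0\leq j\leq n\leq k+1 .
\end{equation}
Choose a smooth function $\psi$ supported in $B_{R_0-(2k+1)\re}$, equal to $1$ outside $\Sigma$, with $|\nabla^j\psi|\lesssim_k\re^{-j}$ for $j\leq k+1$. If $\Sigma=\R^3$, take $\psi=0$. The Leibniz rule and \eqref{eq:poincare} give
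\[
E_k(\psi u_0,\psi v_0)\lesssim_kE_k,\qquad E_0\big((1-\psi)u_0,(1-\psi)v_0\big)\lesssim_k\re^{2k}E_k .
\]
Apply the previous case to the first pair of data, with $R_0-(2k+1)\re$ in place of $R_0$, and apply part (i) to the second pair. We obtain the bound $(c^{k+1}+c\re^k)\sqrt{E_k}$, which suffices because $c\leq4\pi\re$.

\subsubsection{Part (iii)}\label{sec:exp}
The claim is invariant under the scaling $(t,\bx)\mapsto(t/\re,\bx/\re)$, so we take $\re=1$ and $E_k=1$. Here $C$ denotes constants that depend only on $k,M,\kappa$. Put
\[
n(t):=\|u(t)\|_{H^1(B_2)}+\|\partial_tu(t)\|_{L^2(B_2)},\qquad t_0:=R_0+3,\qquad t_1:=t_0+1 .
\]
By the Huygens principle, $u^{inc}=0$ and $u=u_{sc}$ in $B_3$ for $t\geq t_0$.

\emph{Step 1: $\int_{t_1}^{t_1+5}n^2\,dt\leq C$.} For $k=0$ this follows from conservation of energy and the Sobolev inequality. For $k\geq1$, apply (ii) with $R=3$ to $u$, and with $k-1$ in place of $k$ to $\partial_tu$. This gives $\|u(t)\|_{L^2(B_3)}+\|\partial_tu(t)\|_{L^2(B_3)}\leq C$ for $t\geq t_0$. Let $\vartheta\in C_c^\infty((t_0,t_0+7)\times B_3)$ be a time translate of a fixed function, equal to $1$ on $[t_1,t_1+5]\times B_2$. Testing the wave equation with $\vartheta^2u$ yields
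\[
\iint\vartheta^2|\nabla u|^2=\iint\big(\vartheta^2|\partial_tu|^2+2\vartheta u\,\partial_t\vartheta\,\partial_tu-2\vartheta u\,\nabla\vartheta\cdot\nabla u\big).
\]
The claim follows by Young's inequality.

\emph{Step 2: decay near the obstacle.} Let
\[
W[F](t):=\int_0^t\frac{\sin((t-t')\sqrt{H_0})}{\sqrt{H_0}}F(t')\,dt' .
\]
Then $(1-\chi)u_{sc}=W[F]$ with $F:=[\Delta,\chi]u_{sc}$. The source $F(t)$ is supported in $B_2$, and $\|F(t)\|\leq Cn(t)$ for $t\geq t_0$. For $t\geq t_1$ define
\[
z:=u-u^{inc}-W[\mathbf 1_{t<t_1}F]=\chi u+W[\mathbf 1_{t>t_1}F].
\]
For $t\geq t_1+4$, both $u^{inc}$ and $W[\mathbf 1_{t<t_1}F]$ are free waves that vanish in $B_2$, by the Huygens principle. At these times $z$ therefore solves the Dirichlet problem, and $z=u$ in $B_2$.

By Step 1 there is $t_2\in[t_1+4,t_1+5]$ with $n(t_2)\leq C$. The second expression for $z$ shows that its data at time $t_2$ are supported in $\overline{B_7}$, with energy norm at most $Cn(t_2)+C\int_{t_1}^{t_2}\|F\|\,dt\leq C$. Assumption \ref{as:decay} now gives
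\[
n(t)\leq C\e^{-\kappa(t-t_2)},\qquad t\geq t_2 .
\]

\emph{Step 3: decay in $B_R$.} For $0\leq\tau\leq11$ the claim follows from (ii). For $\tau>11$ we have $t-R-2>R_0+9\geq t_2$. By the Huygens principle, only the times $t'\geq t-R-2$ contribute to $W[F](t)$ in $B_R$. Also, $\|H_0^{-1/2}F(t')\|\lesssim\|F(t')\|_{L^{6/5}}\lesssim\|F(t')\|$. Hence
\[
\|u_{sc}(t)\|_{L^2(B_R)}\leq n(t)+C\int_{t-R-2}^tn(t')\,dt'\leq C\e^{-\kappa\tau}.
\]
This proves (iii).\qed

\section{Long-time convergence of the asymptotic models of \cite{SWY} and \cite{KS2}}\label{sec:3}
We now consider $N\geq1$ particles. Their shapes are arbitrary and may differ from one another.

\begin{assumption}\label{as:cluster}
$\Omega=\bigcup_{j=1}^N\Omega_j$, where $\Omega_j$ is compact, $\bz_j\in\Omega_j\subseteq\overline{B(\bz_j,\re)}$, $c_j:=\capa\Omega_j>0$, and $d_{jl}:=|\bz_j-\bz_l|\geq5\re$ for $j\neq l$.
\end{assumption}

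We use the following classical facts, see e.g.\ \cite[Chapter 11]{LL}. Minimizing sequences in \eqref{eq:cap} for $\Omega_j$ converge in $\dot H^1$ to the capacitary potential $U_j$. The equilibrium measure $\sigma_j:=-\Delta U_j$ is positive, is supported in $\Omega_j$, and has mass $c_j$.

The Foldy--Lax model of \cite{SWY} is
\begin{equation}\label{eq:FL}
u_{app}(t,\bx):=\sum_{j=1}^N\frac{\alpha_j(t-|\bx-\bz_j|)}{4\pi|\bx-\bz_j|},\qquad
\frac{\alpha_j(t)}{c_j}+\sum_{l\neq j}\frac{\alpha_l(t-d_{jl})}{4\pi d_{jl}}=-u^{inc}(t,\bz_j),\quad t>0,
\end{equation}
with $\alpha_j(t)=0$ for $t\leq0$. The system is uniquely solvable, because the delays are positive. To describe the field close to the particles as well, we introduce the corrector
\[
u_{cor}(t,\bx):=\sum_{j=1}^N\alpha_j(t)w_j(\bx),\qquad w_j(\bx):=\frac{U_j(\bx)}{c_j}-\frac1{4\pi|\bx-\bz_j|}.
\]
Apart from $\re$, the geometry enters our estimates through three numbers:
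\[
\ct:=\sum_{j=1}^Nc_j,\qquad
\rho:=\Big\|\Big(\frac{\sqrt{c_jc_l}}{4\pi d_{jl}}\Big)_{j\neq l}\Big\|,\qquad
\eta:=\Big\|\Big(\frac{\sqrt{c_jc_l}}{4\pi d_{jl}^2}\Big)_{j\neq l}\Big\| .
\]
The matrices have zero diagonal, and the norms are Euclidean operator norms. For $N=1$ we have $\rho=\eta=0$. The far-field region is the unbounded set $K_r:=\{\bx:\ \min_j|\bx-\bz_j|>r\}$.

\begin{theorem}\label{th:2}
Let Assumption \ref{as:cluster} hold, and let $\rho<1$. For all $(u_0,v_0)\in\cD^1$ and $r\geq4\re$,
\begin{align}
\sup_{t\geq0}\|(u_{sc}-u_{app}-u_{cor})(t)\|_{L^2(\R^3)}&\lesssim\frac{\re\,\ct}{(1-\rho)^2}\Big(\sqrt{E_1}+\eta\sqrt{E_0}\Big),\label{eq:global}\\
\sup_{t\geq0}\|(u_{sc}-u_{app})(t)\|_{L^2(K_r)}&\lesssim\frac{\re\,\ct}{(1-\rho)^2}\Big(\sqrt{E_1}+(\eta+r^{-1})\sqrt{E_0}\Big).\label{eq:far}
\end{align}
\end{theorem}

The Galerkin Foldy--Lax model \cite[model 1]{KS2} solves the single-layer equation in the space $V=\operatorname{span}\{\sigma_1,\dots,\sigma_N\}$. Its scattered field $u_G$ is given by $\hat u_G=-\cR T_V\gamma\hat u^{inc}$. By \eqref{eq:krein}, $u_G$ is the field $u_V$ of Section \ref{sec:rep}.

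\begin{theorem}\label{th:3}
Let Assumption \ref{as:cluster} hold, and let $\rho<1$. For all $(u_0,v_0)\in\cD^2$ and $r\geq4\re$,
\[
\sup_{t\geq0}\|(u_{sc}-u_G)(t)\|_{L^2(K_r)}\lesssim\frac{\re^2\ct}{(1-\rho)^3}\Big(\sqrt{E_2}+(\eta+r^{-1})^2\sqrt{E_0}\Big).
\]
\end{theorem}

Both theorems are proved in Appendix \ref{app:A}.

For $N=1$ and $\bz_1=\boldsymbol0$, the model \eqref{eq:FL} is the one studied in \cite{KS}, and \eqref{eq:far} gives the error $O(\re c)\subseteq O(\re^2)$ with $k=1$. No smaller $k$ is sufficient (Appendix \ref{app:ball}). If the data are supported in $B_{R_0}$, then $u_{app}(t)=0$ in $B_R$ for $t\geq R_0+R$. At these times the error also obeys the bounds of Theorem \ref{th:1}(ii) and, under Assumption \ref{as:decay}, of Theorem \ref{th:1}(iii). Together, these statements strengthen both parts of \cite[Theorem 2]{KS}.

For a fixed number of fixed centres, $\rho$ and $\eta$ are $O(\re)$. The errors are then $O(\re^2)$ and $O(\re^3)$, the orders found in \cite{SWY,KS2}, now uniformly in time. More generally, let the centres lie in $B_1$, with mutual distances at least $d$. Counting the centres in dyadic shells gives $\sum_{l\neq j}(d_{jl}^{-1}+d_{jl}^{-2})\lesssim d^{-3}$, so that $\rho+\eta\lesssim\re d^{-3}$. If $d^3\geq C\re$ for a large absolute constant $C$, the errors are $O(N\re^2)$ and $O(N\re^3)$ for all times. This allows $N$ to be of order $\re^{-1}$.

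It is known that \eqref{eq:FL} can have exponentially growing solutions, see the introduction of \cite{KS2} and, in 2D, \cite{K}. The next result, proved in Appendix \ref{app:unstable}, locates the threshold.

\begin{proposition}\label{prop:unstable}
Let Assumption \ref{as:cluster} hold, let $\rho>1$, and let the distances $d_{jl}$, $j<l$, be linearly independent over $\mathbb Q$. Then there is $a>0$ with the following property. For every ball $\mathcal O$ with $\overline{\mathcal O}\subset\Omega^c$, there are data in $C_c^\infty(\mathcal O)$ for which $\e^{-at}\|u_{app}(t)\|_{L^2(\mathcal O)}$ is unbounded.
\end{proposition}

By Theorem \ref{th:1}(i), the error of \eqref{eq:FL} is then unbounded too.

\medskip\noindent
\textbf{An answer to the question in the title.} An obstacle scatters weakly for all times exactly when its capacity is small, in the sense of Theorem \ref{th:1}(i). Define the wavelength of the data by $\lambda:=\sqrt{E_0/E_1}$. Relative to the natural size $c\sqrt{E_0}$ of the scattered field, replacing one obstacle by a point scatterer causes an error $O(\re/\lambda+\re/r)$ at distances larger than $r$. Neither the shape nor the final time enters this bound.

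\section{Discussion and extension of the results}
The errors in Theorems \ref{th:2} and \ref{th:3} are measured in $L^2$, whereas \cite{SWY,KS2} use pointwise norms. Time-uniform pointwise bounds follow for data with two more derivatives. Indeed, the error $e$ satisfies $\Delta e=\partial_t^2e$ in $K_r$, and $\partial_t^2e$ is the error for the data $(\Delta u_0,\Delta v_0)$, so that interior elliptic estimates apply.

Two questions remain. For $\rho\geq1$, the Galerkin field stays bounded in time by \eqref{eq:uV}, but we have not proved that it stays accurate. The two-dimensional case is not covered, since Lemmas \ref{lem:cutoff} and \ref{lem:morawetz} both use that the dimension is three.

\appendix

\section{Proof of Theorems \ref{th:2} and \ref{th:3}}\label{app:A}
We first compare the single-layer operator with its Foldy--Lax approximation in the Laplace domain. We then pass to the time domain with Proposition \ref{prop:rep}. Put
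\[
\delta:=1-\rho\in(0,1],\qquad\ell:=\min(4\pi\re,\ct).
\]
Bounding $\rho$ by the Frobenius norm gives $\rho\leq\ct/(20\pi\re)$. Hence
\begin{equation}\label{eq:ell}
c_j\leq\ell,\qquad\rho\re\leq\ell,\qquad\ell\lesssim\re,\qquad\ell^2\lesssim\re\ct,\qquad\ell^3\lesssim\re^2\ct .
\end{equation}

\subsection{Laplace-domain bounds}
Let $X_j:=X(\Omega_j)$, with the trace $\gamma_j$ and a cutoff $\zeta_j$ from Lemma \ref{lem:cutoff} supported in $B(\bz_j,2\re)$. The particles are disjoint, so $X=\bigoplus_jX_j$. \emph{In this appendix, $X$ carries the equivalent norm $(\sum_j\|\varphi_j\|_{X_j}^2)^{1/2}$, and $X'$ its dual norm.} This does not affect Proposition \ref{prop:rep}, whose statement involves no norm on $X$.

Write $\bS=(\bS_{jl})$ in blocks, and let $\mathbb J:=\operatorname{diag}(\bS_{jj}(0))$. This is an isometric isomorphism with $\langle\overline\varphi,\mathbb J\varphi\rangle=\|\varphi\|_X^2$. Since $\gamma_jU_j=\gamma_j1$, we have $\bS_{jj}(0)\sigma_j=\gamma_j1$ and $\|\gamma_j1\|_{X_j'}^2=\|\sigma_j\|_{X_j}^2=c_j$. Define $P:X\to\C^N$ and $P':\C^N\to X'$ by
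\[
(P\varphi)_j:=c_j^{-1/2}\langle\varphi_j,\gamma_j1\rangle,\qquad(P'\beta)_j:=c_j^{-1/2}\beta_j\,\gamma_j1 .
\]
Both have norm $1$, and $P\mathbb J^{-1}P'=I$. Let $A(s)$ be the matrix with zero diagonal and off-diagonal entries $\sqrt{c_jc_l}\,G_s(\bz_j-\bz_l)$, and put
\[
\bS_{app}(s):=\mathbb J+P'A(s)P .
\]
For $\Re s\geq0$ we have $\|A(s)\|\leq\rho$. Moreover, $\bS_{app}\mathbb J^{-1}P'=P'(I+A)$. Therefore, for $\Re s\geq0$,
\begin{equation}\label{eq:Sapp}
\Re\langle\overline\varphi,\bS_{app}\varphi\rangle\geq\delta\|\varphi\|_X^2,\qquad
\|\bS_{app}^{-1}\|\leq\delta^{-1},\qquad
\bS_{app}^{-1}P'=\mathbb J^{-1}P'(I+A)^{-1}.
\end{equation}
In particular, $\bS_{app}^{-1}P'$ takes its values in $\operatorname{span}\{\sigma_1,\dots,\sigma_N\}$.

\begin{lemma}\label{lem:Sapp}
There is an absolute constant $C_1\geq1$ such that
\[
\|\bS(i\omega)-\bS_{app}(i\omega)\|\leq C_1(\ell|\omega|+\re\eta)\qquad\text{for }|\omega|\leq1/\ell .
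\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:S}, the diagonal blocks of the difference have norms $\lesssim c_j|\omega|\leq\ell|\omega|$. For $j\neq l$, the block has the kernel $\cK(\bx,\by)=G_{i\omega}(\bx-\by)-G_{i\omega}(\bz_j-\bz_l)$. On $B(\bz_j,2\re)\times B(\bz_l,2\re)$ we have $|\bx-\by|\geq d_{jl}/5$. With $b_{jl}:=|\omega|d_{jl}^{-1}+d_{jl}^{-2}$, it follows that on this set
\[
|\cK|\lesssim\re b_{jl},\qquad|\nabla\cK|\lesssim b_{jl},\qquad|\nabla^2\cK|\lesssim(|\omega|+d_{jl}^{-1})b_{jl}.
\]
By Lemmas \ref{lem:cutoff} and \ref{lem:kernel}, the norm of the block is
\[
\lesssim\sqrt{c_jc_l}\,\big(\re+c_j+c_l+c_jc_l(|\omega|+d_{jl}^{-1})\big)b_{jl}\lesssim\re\sqrt{c_jc_l}\,b_{jl}.
\]
The norm of a block operator is at most the norm of the matrix of the norms of its blocks. The off-diagonal part thus has norm $\lesssim\re(\rho|\omega|+\eta)$, and we conclude by \eqref{eq:ell}.
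\end{proof}

For the rest of this appendix, $\Lambda:=\delta/(4C_1\ell)$. We distinguish two cases, according to whether
\begin{equation}\label{eq:regime}
C_1\re\eta\leq\delta/4
\end{equation}
holds or not. If it does, then \eqref{eq:Sapp} and Lemma \ref{lem:Sapp} show that $\bS(i\omega)$ is coercive with constant $\delta/2$ for $|\omega|\leq\Lambda$. Hence, for every $V$ as in Section \ref{sec:rep},
\begin{equation}\label{eq:TV}
\|T_V(i\omega)\|\leq2/\delta,\qquad|\omega|\leq\Lambda .
\end{equation}

Let $p_0^\pm$ and $q_0$ be obtained from $p^\pm$ and $q$ by freezing the fields at the centres:
\[
(p_0^\pm)_j:=\big(\cR(s)(su_0\pm v_0)\big)(\bz_j)\,\gamma_j1,\qquad(q_0)_j:=\big(\cR(s)g\big)(\bz_j)\,\gamma_j1 .
\]
They belong to the range of $P'$.

\begin{lemma}\label{lem:data}
For all $k\in\mathbb N_0$,
\begin{gather}
\int_\R|\omega|^{2k}\|p_0^\pm\|_{X'}^2\,d\omega\lesssim\ct E_k,\qquad
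\int_\R|\omega|^{2k}\|p^\pm-p_0^\pm\|_{X'}^2\,d\omega\lesssim\re^2\ct E_{k+1},\label{eq:p0}\\
\int_\R\|q_0\|_{X'}^2\,d\omega+\int_{-\Lambda}^\Lambda\|q\|_{X'}^2\,d\omega\lesssim\ct\|g\|^2 .\label{eq:q0}
\end{gather}
If $\supp g\subset K_r$ and $r\geq4\re$, then also
\begin{equation}\label{eq:qq0}
\int_\R(|\omega|+r^{-1})^{-2}\|q-q_0\|_{X'}^2\,d\omega\lesssim\re^2\ct\|g\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:derivative} we may take $k=0$. The bounds on $p_0^\pm$ and $q_0$ follow from Lemma \ref{lem:morawetz}. The bound on $q$ is Proposition \ref{prop:trace} applied to each $\Omega_j$, since $\Lambda\leq1/c_j$.

Let $f(\omega,\bx)$ be smooth in $\bx$. Use \eqref{eq:trace}, and write $f(\omega,\bx)-f(\omega,\bz_j)$ as an integral of $\nabla f$ along a segment. Since $\re^2\|\nabla\zeta_j\|^2+\|\zeta_j\|^2\lesssim\re^2c_j$, we obtain
\begin{equation}\label{eq:freeze}
\int_\R\big\|\gamma_j\big(f(\omega,\cdot)-f(\omega,\bz_j)\big)\big\|_{X_j'}^2\,d\omega\lesssim\re^2c_j\sup_{\bx\in B(\bz_j,2\re)}\int_\R|\nabla f(\omega,\bx)|^2\,d\omega .
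\end{equation}
Together with Lemma \ref{lem:morawetz} for the gradient of the free wave, this gives the second bound in \eqref{eq:p0}.

Finally, differentiating $G_s$ and passing to polar coordinates gives
\[
\nabla\cR(s)g(\bx)=\int_0^\infty\e^{-st}(s+t^{-1})\,\boldsymbol m(t)\,dt,\qquad
\boldsymbol m(t):=\frac t{4\pi}\int_{|\boldsymbol n|=1}\boldsymbol n\,g(\bx+t\boldsymbol n)\,d\boldsymbol n,
\]
where $\|\boldsymbol m\|_{L^2(0,\infty)}\lesssim\|g\|$. If $\supp g\subset K_r$ and $\bx\in B(\bz_j,2\re)$, then $\boldsymbol m(t)=0$ for $t<r/2$. By the Plancherel theorem, $f:=(|\omega|+r^{-1})^{-1}\cR(i\omega)g$ then satisfies $\int_\R|\nabla f(\omega,\bx)|^2d\omega\lesssim\|g\|^2$. Now \eqref{eq:freeze} yields \eqref{eq:qq0}.
\end{proof}

\subsection{Proof of Theorem \ref{th:2}}
\emph{Step 1: stability.} Put $\beta_j:=c_j^{-1/2}\alpha_j$ and $b_j(t):=c_j^{1/2}u^{inc}(t,\bz_j)\mathbf 1_{t>0}$. Then $b_j\in C_c^\infty(0,\infty)$ and $p_0^+=P'\hat b$. In these variables, the delay term in \eqref{eq:FL} is an operator of norm at most $\rho<1$ on $L^2(\R;\C^N)$. Hence $\beta\in L^2(\R;\C^N)$, and
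\begin{equation}\label{eq:beta}
(I+A(s))\hat\beta(s)=-\hat b(s).
\end{equation}
From \eqref{eq:p0}, the Cauchy--Schwarz inequality and \eqref{eq:Sapp}, we get
\begin{equation}\label{eq:alpha}
\sum_j\|\alpha_j^{(k)}\|_{L^2(\R)}\lesssim\delta^{-1}\ct\sqrt{E_k}\quad(k=0,1),\qquad
\bS_{app}^{-1}p_0^+=-(\hat\alpha_j\mu_j)_j,
\end{equation}
where $\mu_j:=\sigma_j/c_j$ is a probability measure.

\emph{Step 2: an intermediate field.} Define, for $t\in\R$,
\[
u^\sharp(t,\bx):=\sum_j\int\frac{\alpha_j(t-|\bx-\by|)}{4\pi|\bx-\by|}\,d\mu_j(\by).
\]
Let $\nu_j(\bxi):=\int(\e^{-i\by\cdot\bxi}-\e^{-i\bz_j\cdot\bxi})\,d\mu_j(\by)$. Then $|\nu_j(\bxi)|\leq\re|\bxi|$, and $\nu_j/|\bxi|^2$ is the Fourier transform of $w_j$. The Fourier transform of $(u^\sharp-u_{app})(t)$ is
\[
\sum_j\nu_j(\bxi)\int_0^\infty\alpha_j(t-t')\frac{\sin(t'|\bxi|)}{|\bxi|}\,dt'
=\sum_j\frac{\nu_j(\bxi)}{|\bxi|^2}\Big(\alpha_j(t)-\int_0^\infty\alpha_j'(t-t')\cos(t'|\bxi|)\,dt'\Big).
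\]
The terms with $\alpha_j(t)$ give $u_{cor}$. For the other terms we use polar coordinates in $\bxi$ and the Plancherel theorem for the cosine transform. We find
\begin{equation}\label{eq:sharp}
\|(u^\sharp-u_{app}-u_{cor})(t)\|\lesssim\re\sum_j\|\alpha_j'\|_{L^2(\R)}\lesssim\delta^{-1}\re\ct\sqrt{E_1}.
\end{equation}
To prove \eqref{eq:global}, it remains to compare $u_{sc}$ with $u^\sharp$.

Let $w$ be the free wave with data $(0,g)$, and let $h_j(t):=\mathbf 1_{t>0}\int w(t,\by)\,d\mu_j(\by)$. By Lemma \ref{lem:morawetz}, $\|h_j\|_{L^2(\R)}\lesssim\|g\|$. Kirchhoff's formula gives, for all $t\in\R$,
\begin{equation}\label{eq:sharprep}
(u^\sharp(t),g)=\sum_j(\alpha_j*h_j)(t)=\frac1{2\pi}\int_\R\e^{i\omega t}\sum_j\hat\alpha_j\hat h_j\,d\omega,
\end{equation}
and $\sum_j\hat\alpha_j\hat h_j=-\langle\bS_{app}^{-1}p_0^+,q\rangle$ by \eqref{eq:alpha}.

\emph{Step 3: the case where \eqref{eq:regime} fails.} By \eqref{eq:sharprep} and \eqref{eq:alpha}, $\|u^\sharp(t)\|\lesssim\delta^{-1}\ct\sqrt{E_0}$. By \eqref{eq:uV} and $\capa\Omega\leq\ct$, the same bound holds for $u_{sc}$. Since $1\lesssim\re\eta/\delta$ in this case, \eqref{eq:global} follows from \eqref{eq:sharp}.

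\emph{Step 4: the case where \eqref{eq:regime} holds.} The contribution of $|\omega|>\Lambda$ to \eqref{eq:sharprep} is
\[
\lesssim\Lambda^{-1}\sum_j\|\alpha_j'\|_{L^2(\R)}\|g\|\lesssim\delta^{-2}\re\ct\sqrt{E_1}\,\|g\| .
\]
For $|\omega|\leq\Lambda$ we write
\[
\bS^{-1}p^+-\bS_{app}^{-1}p_0^+=\bS^{-1}\big(p^+-p_0^+-(\bS-\bS_{app})\bS_{app}^{-1}p_0^+\big).
\]
By \eqref{eq:Sapp}, \eqref{eq:TV} and Lemma \ref{lem:Sapp}, the norm of this vector is
\[
\lesssim\delta^{-1}\|p^+-p_0^+\|_{X'}+\delta^{-2}\re(|\omega|+\eta)\|p_0^+\|_{X'} .
\]
With \eqref{eq:p0} and \eqref{eq:q0}, we conclude that
\[
\sup_{t\in\R}\big|I_X^+(t)-(u^\sharp(t),g)\big|\lesssim\delta^{-2}\re\ct\big(\sqrt{E_1}+\eta\sqrt{E_0}\big)\|g\| .
\]
Apply this estimate also to the data $(u_0,-v_0)$. The corresponding field $u^\sharp$ vanishes at non-positive times, so the same quantity bounds $|I_X^-(-t)|$ for $t\geq0$. The remainder in Proposition \ref{prop:rep} with $k=1$ is $\Lambda^{-2}\sqrt{E_1}\|g\|\lesssim\delta^{-2}\re\ct\sqrt{E_1}\|g\|$, by \eqref{eq:ell}. Together with \eqref{eq:sharp}, this proves \eqref{eq:global}.

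\emph{Step 5: the far field.} We have $w_j(\bx)=\int(G_0(\bx-\by)-G_0(\bx-\bz_j))\,d\mu_j(\by)$. Hence $|w_j(\bx)|\lesssim\re|\bx-\bz_j|^{-2}$ on $K_r$, and $\|w_j\|_{L^2(K_r)}\lesssim\re r^{-1/2}$. Moreover, $r^{-1/2}\sup_t|\alpha_j|\lesssim\|\alpha_j'\|_{L^2}+r^{-1}\|\alpha_j\|_{L^2}$. By \eqref{eq:alpha},
\[
\|u_{cor}(t)\|_{L^2(K_r)}\lesssim\delta^{-1}\re\ct\big(\sqrt{E_1}+r^{-1}\sqrt{E_0}\big),
\]
and \eqref{eq:far} follows.\qed

\subsection{Proof of Theorem \ref{th:3}}
Let $V=\operatorname{span}\{\sigma_1,\dots,\sigma_N\}$. If \eqref{eq:regime} fails, then $1\lesssim(\re\eta/\delta)^2$, and the claim follows from \eqref{eq:uV} applied to $X$ and to $V$. So assume \eqref{eq:regime}, let $\supp g\subset K_r$, and put $\eta_r:=\eta+r^{-1}$.

We use the standard duality argument for Galerkin methods. For $|\omega|\leq\Lambda$, let $T:=T_X-T_V$. By \eqref{eq:TV}, $\|T\|\leq4/\delta$. For $\varphi\in V$ we have $T\bS\varphi=0$. By \eqref{eq:galerkin} and the symmetry of $\bS$, we also have $\langle Tp,\bS\varphi\rangle=0$ for all $p\in X'$. Since $\bS_{app}^{-1}p_0^\pm$ and $\bS_{app}^{-1}q_0$ lie in $V$, it follows that
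\[
\langle Tp^\pm,q\rangle=\langle T\tilde p^\pm,\tilde q\rangle,\qquad
\tilde p^\pm:=p^\pm-\bS\,\bS_{app}^{-1}p_0^\pm,\qquad\tilde q:=q-\bS\,\bS_{app}^{-1}q_0 .
\]
Lemma \ref{lem:Sapp} and \eqref{eq:Sapp} give
\[
\|\tilde p^\pm\|_{X'}\lesssim\|p^\pm-p_0^\pm\|_{X'}+\delta^{-1}\re(|\omega|+\eta)\|p_0^\pm\|_{X'},
\]
and likewise for $\tilde q$. By Lemma \ref{lem:data} and the inequality $\eta_r^2E_1\leq E_2+\eta_r^4E_0$,
\begin{align*}
\int_{-\Lambda}^\Lambda(|\omega|+\eta_r)^2\|\tilde p^\pm\|_{X'}^2\,d\omega&\lesssim\delta^{-2}\re^2\ct\,(E_2+\eta_r^4E_0),\\
\int_{-\Lambda}^\Lambda(|\omega|+\eta_r)^{-2}\|\tilde q\|_{X'}^2\,d\omega&\lesssim\delta^{-2}\re^2\ct\,\|g\|^2 .
\end{align*}
Therefore
\[
\sup_{t\in\R}|I_X^\pm(t)-I_V^\pm(t)|\lesssim\delta^{-3}\re^2\ct\big(\sqrt{E_2}+\eta_r^2\sqrt{E_0}\big)\|g\| .
\]
It remains to apply Proposition \ref{prop:rep} with $k=2$ to $X$ and to $V$. By \eqref{eq:ell}, both remainders are $\lesssim\Lambda^{-3}\sqrt{E_2}\|g\|\lesssim\delta^{-3}\re^2\ct\sqrt{E_2}\|g\|$.\qed

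\section{Optimality of the estimates}\label{app:B}
Write $\varrho:=|\bx|$. For $f\in C_c^\infty(0,\infty)$ we use the free wave
\begin{equation}\label{eq:radial}
u_f(t,\bx):=\frac{f(t+\varrho)-f(t-\varrho)}{\varrho}.
\end{equation}
Its data are $(f(\varrho)/\varrho,\,f'(\varrho)/\varrho)$. It satisfies $u_f(t,\boldsymbol0)=2f'(t)$ and $E_k=8\pi\|f^{(k+1)}\|_{L^2(\R)}^2$.

\subsection{The lower bound in Theorem \ref{th:1}(i)}\label{app:lower}
Translate $\Omega$ so that $\boldsymbol0\in\Omega$. We apply Theorem \ref{th:2} with $N=1$, $\bz_1=\boldsymbol0$ and $\re=\operatorname{diam}\Omega$. Take $u^{inc}=u_f$ with $f=F(\cdot/\lambda)$, where $0\neq F\in C_c^\infty(1,2)$ and $\lambda>\re$. Then $\alpha_1=-2cf'$. At the time $t=2\lambda$ we have $u_{cor}(t)=0$ and
\[
\|u_{app}(t)\|^2=\frac{c^2}{\pi}\|f'\|_{L^2(\R)}^2=\frac{c^2E_0}{8\pi^2}.
\]
Since $E_1/E_0=O(\lambda^{-2})$, the bound \eqref{eq:global} shows that $\|u_{sc}(2\lambda)\|/\sqrt{E_0}\to c/(2\sqrt2\,\pi)$ as $\lambda\to\infty$.\qed

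\subsection{The powers of $\re$ and the regularity of the data}\label{app:ball}
Let $\Omega=\overline{B_\re}$. Fix $R_0,R>0$ and a nonzero function $F\geq0$ in $C_c^\infty(-1,0)$, and put $f:=F((\cdot-R_0)/\re)$. In this section $\re$ is small, and constants may depend on $R_0,R,F,k$.

\emph{The exponent $k+1$ in Theorem \ref{th:1}.} Take $u^{inc}=\partial_{x_3}u_f$. Its data are supported in $B_{R_0}$, and $\sqrt{E_k}\leq C\re^{-k-3/2}$. For $\varrho\geq\re$ the total field is
\[
u=\partial_{x_3}\frac{f(t+\varrho)-h(t-\varrho)}{\varrho},\qquad h:=Y((\cdot-R_0)/\re).
\]
The boundary and initial conditions read $Y'(y)+Y(y)=(F-F')(y+2)$ and $Y(y)=0$ for $y\leq-3$. Thus $Y(y)=a\e^{-y}$ for $y\geq0$, where $a=2\e^{-2}\int\e^yF(y)\,dy>0$. For $t=R_0+R+\tau$, $\tau\geq0$ and $\re<\varrho<R$, we obtain
\[
u_{sc}(t,\bx)=-a\,\frac{x_3}{\varrho^2}\Big(\frac1\re-\frac1\varrho\Big)\e^{-(R+\tau-\varrho)/\re}.
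\]
Integration over $R-\re<\varrho<R$ gives $\|u_{sc}(t)\|_{L^2(B_R)}\geq C^{-1}\re^{-1/2}\e^{-\tau/\re}$. Hence
\[
\|u_{sc}(t)\|_{L^2(B_R)}\geq C^{-1}\re^{k+1}\e^{-\tau/\re}\sqrt{E_k}.
\]
Taking $\tau=0$ shows that the power of $\re$ is optimal in (iii) and in the first line of (ii).

\emph{The order and the regularity in Theorem \ref{th:2}.} Take $u^{inc}=u_f$. For $\varrho\geq\re$ the total field is $u=(f(t+\varrho)-f(t-\varrho+2\re))/\varrho$, so that
\[
(u_{sc}-u_{app})(t,\bx)=-\frac1\varrho\,\Phi\Big(\frac{t-\varrho-R_0}\re\Big),\qquad\Phi:=F(\cdot+2)-F-2F'\not\equiv0 .
\]
At $t=R_0+R$, this function is supported in $R<\varrho<R+3\re$, and its $L^2$-norm is a positive constant times $\re^{1/2}$. For real $m\in[0,1]$, the norm of the data in $H^{m+1}\times H^m$ is $O(\re^{-m-1/2})$, by interpolation. The ratio of the error to this norm is thus at least $C^{-1}\re^{m+1}$. So the order $\re^2$ in \eqref{eq:far} is attained, and it fails for data measured in $H^{m+1}\times H^m$ with $m<1$.

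\subsection{Proof of Proposition \ref{prop:unstable}}\label{app:unstable}
The first step is the classical argument for difference equations with rationally independent delays, cf.\ \cite[Chapter 9]{HVL}.

For real $x\geq0$, the matrix $A(x)$ is symmetric with non-negative entries, so its norm is an eigenvalue. This norm is continuous in $x$, equals $\rho>1$ at $x=0$, and tends to $0$ as $x\to\infty$. Hence the entire function $\det(I-A(s))$ is not identically zero, and it vanishes at some $x_0>0$. By Kronecker's theorem, there are real numbers $\omega_n$ with $\e^{-i\omega_nd_{jl}}\to-1$ for all $j<l$. Then $\det(I+A(s+i\omega_n))\to\det(I-A(s))$ locally uniformly in $s$. By Hurwitz's theorem, $\det(I+A(s_0))=0$ for some $s_0$ with $\Re s_0>0$. Put $a:=\frac12\Re s_0$, and choose $y\in\C^N\setminus\{0\}$ with $y^{\mathsf T}(I+A(s_0))=0$.

The functions $G_{s_0}(\cdot-\bz_j)$ are real analytic on the connected set $\R^3\setminus\{\bz_1,\dots,\bz_N\}$, and they are singular at different points. They are therefore linearly independent on $\mathcal O$. Thus we can choose $u_0=0$ and a real $v_0\in C_c^\infty(\mathcal O)$ such that
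\[
y^{\mathsf T}\hat b(s_0)=\int_{\mathcal O}v_0(\bx)\sum_jy_j\sqrt{c_j}\,G_{s_0}(\bx-\bz_j)\,d\bx\neq0 .
\]

For large $\Re s$ we have $\|A(s)\|\leq1/2$, so $\hat\beta(s)$ exists and satisfies \eqref{eq:beta}. As $\hat b$ is entire, this identity continues $\hat\beta$ meromorphically to $\C$. The continuation has a pole at $s_0$, since otherwise \eqref{eq:beta} would give $y^{\mathsf T}\hat b(s_0)=0$. Applying the linear independence to the leading Laurent coefficient, we see that the $L^2(\mathcal O)$-valued function
\[
\hat u_{app}(s)=\sum_j\sqrt{c_j}\,\hat\beta_j(s)\,G_s(\cdot-\bz_j)
\]
has a pole at $s_0$ too. If $\e^{-at}\|u_{app}(t)\|_{L^2(\mathcal O)}$ were bounded, $\hat u_{app}$ would be holomorphic in $\Re s>a$, which is a contradiction.\qed

\end{document}
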